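\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\weq}{\overset{\sim}{\longrightarrow}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Alg}{Alg}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem{coro}[them]{Corollary}
\newtheorem{lemm}[them]{Lemma}
\newtheorem{propo}[them]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\newtheorem{rema}[them]{Remark}
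\newtheorem{nota}[them]{Notation}
\newtheorem{transfer}[them]{Homotopy transfer}
\newtheorem{cobar}[them]{The bar-cobar resolution}

\begin{document}

\title[Degree bounds for DG-algebras]{Cohomological versus strict degree
bounds for DG-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[a,b]$ be an interval of integers containing $0$, bounded or not. We prove
that every $DG$-algebra over a field whose cohomology is concentrated in $[a,b]$
is quasi-isomorphic to a $DG$-algebra which is itself concentrated in $[a,b]$.
The same holds for $DG$-categories and, in characteristic zero, for commutative
$DG$-algebras. For $DG$-Lie algebras in characteristic zero we prove the
statement when one end of the interval is zero or infinite, and we show that it
is false for $[-n,n]$ if $n$ is large. The counterexample comes from the failure
of a conjecture of Kashuba and Mathieu on free Jordan algebras. For intervals
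$[a,\infty)$ we obtain an equivalence of homotopy theories. In particular,
cosimplicial algebras over a field model all coconnective $DG$-algebras; over
$\Z$ they do not. The proofs deform an auxiliary algebra whose bar homology
vanishes in all the degrees where a higher product could be nonzero.
\end{abstract}

\maketitle

\section{Introduction}
A cochain complex $A$ whose cohomology vanishes outside an interval $[a,b]$ is
quasi-isomorphic to its truncation, which vanishes outside $[a,b]$. If $A$ is a
$DG$-algebra, the truncation is usually neither a subalgebra nor a quotient
algebra, because the product of an element outside the interval with one inside
may fall inside. Thus there are two conditions to be compared:
\begin{gather}
H^i(A)=0\quad\text{for }i\notin[a,b],\label{cohobound}\\
A\text{ is quasi-isomorphic to a $DG$-algebra $C$ with }C^i=0
\text{ for }i\notin[a,b].\label{strictbound}
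\end{gather}
Here $-\infty\le a\le 0\le b\le\infty$. Over a field, \eqref{cohobound} gives an
$A_\infty$-model concentrated in $[a,b]$, namely $H(A)$. But the bar-cobar
construction, which turns this model back into a $DG$-algebra, does not respect
the bounds. We prove (Theorem \ref{main}) that nevertheless, for associative
algebras over any field and for all $a$ and $b$,
\begin{equation}\label{introequi}
\eqref{cohobound}\iff\eqref{strictbound}.
\end{equation}
The same is true of $DG$-categories (Remark \ref{cats}), and of commutative
$DG$-algebras in characteristic zero.

Some cases of \eqref{introequi} are classical. If $b=0$, truncation does work.
If $a=0$ and $H^0(A)$ is the ground field, one can use minimal models, as in
\cite{sul}. For arbitrary $H^0(A)$, the commutative case with $[a,b]=[0,\infty]$
appears as Question 1.1 in Antieau's notes \cite{ant}. That case is covered by
the work of Mathew and Mondal \cite{mm}, who compare To\"en's affine stacks
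\cite{to} with coconnective derived rings. We know of no earlier treatment of the
associative or the Lie case for arbitrary $H^0(A)$, nor of any result which allows
cohomology in both positive and negative degrees. Raedschelders and Stevenson
\cite{rs} showed that if $b=0$ and $H(A)$ is finite dimensional, then $A$ has a
finite dimensional model. For $b>0$ this is false, as Efimov's examples
\cite{efi} show. By \eqref{introequi}, a model occupying finitely many degrees
always exists.

For $DG$-Lie algebras, strict lower bounds are customary hypotheses in deformation
theory. Goldman and Millson \cite{gm} work with algebras concentrated in
$[0,\infty]$, and Getzler \cite{get} constructs the Deligne $2$-groupoid for those
concentrated in $[-1,\infty]$, which Yekutieli \cite{ye} calls of quantum type.
We show that, up to quasi-isomorphism, these are only conditions on cohomology.
More generally \eqref{introequi} holds for Lie algebras in characteristic zero
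provided that
\begin{equation}\label{liecond}
a\in\{-\infty,0\}\quad\text{or}\quad b\in\{0,\infty\}.
\end{equation}
Some restriction is needed. For every large $n$ there is a finite dimensional
$DG$-Lie algebra with cohomology in $[-n,n]$ which has no model concentrated in
$[-n,n]$ (Theorem \ref{counter}). We derive this from the counterexample of
Dotsenko and Hentzel \cite{dh} to a conjecture of Kashuba and Mathieu \cite{km}.

To prove \eqref{introequi} we associate with each complex $\bar A$ concentrated
in $[a,b]$ a weight graded $DG$-algebra
\begin{equation}
G=G_1\oplus G_2\oplus\cdots,\qquad G_1=\bar A.
\end{equation}
It is concentrated in $[a,b]$, each $G_w$ with $w\ge2$ is contractible, and all
its defining relations have degree $\le a$ or $>b$. The main point is that the
bar homology of the graded algebra $G$ satisfies
\begin{equation}\label{introvan}
H_n(G)^j=0\qquad(n\ge2,\quad a<j\le b+n-2).
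\end{equation}
In the associative case the reason is that a relation of low degree can never
overlap one of high degree; the argument is a variant of Anick's \cite{anick}.
Vanishing questions of the same kind, with bounds on $\sltwo$-weights, were studied
by Dotsenko and Kashuba \cite{dk}. An $A_\infty$-structure on $\bar A$ gives a
deformation of $G$, and the range in \eqref{introvan} contains every degree on
which a higher product of this deformation can be nonzero. We can therefore
remove the higher products one at a time. This step follows the pattern of the
obstruction theories of Halperin and Stasheff \cite{hs} and Kadeishvili
\cite{kad}.

The method has two further consequences. First, the associative construction
works over any commutative ring (Theorem \ref{strict}). Over a ring of global
dimension $\le d$ it gives a model in $[a-d,b]$ (Corollary \ref{gldim}); over $\Z$
the loss of one degree cannot be avoided (Remark \ref{overz}). Second, for
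$b=\infty$ it applies to morphisms as well as to objects. For each of the three
types of algebra over a field, the functor of $\infty$-categories
\begin{equation}
\Alg^{\ge a}[W^{-1}]\to\Alg[W^{-1}]
\end{equation}
obtained by inverting quasi-isomorphisms is fully faithful, and its essential
image is given by \eqref{cohobound} (Theorem \ref{equiv}). Together with the
Dold-Kan correspondence for rings of Castiglioni and Corti\~nas \cite{cc}, this
shows that cosimplicial algebras over a field model all $DG$-algebras without
negative cohomology (Corollary \ref{cosimp}). This is an associative counterpart
of the result of Mathew and Mondal.

Section \ref{prelim} collects what we need about homotopy algebras. The algebra
$G$ is constructed in Section \ref{secg}. We prove \eqref{introvan} for
associative algebras in Section \ref{secass}, and for the other two types in
Section \ref{seccom}. Section \ref{secmain} contains the proof of
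\eqref{introequi}, and Section \ref{secjordan} the counterexample for Lie
algebras. Morphisms and cosimplicial algebras are treated in Section
\ref{secequiv}.

\section{DG-algebras and homotopy algebras}\label{prelim}
We work over a commutative ring $k$. Differentials have degree $+1$. We consider
three \emph{types} of algebras: associative, commutative and Lie. For the last two
types $k$ is always a field of characteristic zero. Associative and commutative
algebras may be taken with or without unit; in the \emph{unital case} all
homomorphisms preserve $1$, and the zero ring is allowed. Two $DG$-algebras are
\emph{quasi-isomorphic} if they are joined by a zigzag of quasi-isomorphisms of
$DG$-algebras. We fix $-\infty\le a\le0\le b\le\infty$, and write $[a,b]$ and
$(a,b]$ for the corresponding sets of integers.

Let $V$ be a graded module, and put $(sV)^i=V^{i+1}$. For $n\ge1$, define $B_n(V)$
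to be $(sV)^{\otimes n}$, its quotient by the shuffle products, or $\Sym^n(sV)$,
according to the type. We write $B_n(V)^j$ for the span of the tensors whose
entries have degrees in $V$ adding up to $j$. Elements of $B_n(V)^j$ have degree
$j-n$. The sum $B(V)=\bigoplus_nB_n(V)$ is a cofree conilpotent coalgebra of the
Koszul dual type (see \cite{lv}). An \emph{$\infty$-algebra} structure on $V$,
that is, an $A_\infty$-, $C_\infty$- or $L_\infty$-structure, is a square zero
coderivation $D$ of $B(V)$ of degree $1$. It is determined by its components
$m_n:B_n(V)\to sV$, which satisfy
\begin{equation}\label{degm}
m_n(B_n(V)^j)\subset s(V^{j-n+2}).
\end{equation}
The $DG$-algebras are the $\infty$-algebras with $m_n=0$ for $n\ge3$.
An \emph{$\infty$-morphism} is a map $F$ of $DG$-coalgebras; its components are
maps $f_n$ of degree $0$. It is an \emph{isotopy} if $f_1$ is the identity. Any
family $(f_n)_{n\ge2}$ defines an isotopy from a given structure $D$ to a new one,
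$D'=FDF^{-1}$.

In the unital case all units are strict. This means that $1$ is a cocycle and a
unit for the product, that $f_1(1)=1$, and that $m_n$ ($n\ge3$) and $f_n$
($n\ge2$) vanish on tensors with an entry $1$. If $D$ and the $f_n$ satisfy these
conditions then so does $D'$, as one sees from $D'F=FD$ by induction on $n$.
The unit of $A$ is \emph{split} if there is a graded linear map
$\epsilon:A\to k$ with $\epsilon(1)=1$. We then write $\bar A$ for the complex
$A/k1$, and identify it with $\ker\epsilon$ as a graded module. In the nonunital
case $\bar A=A$, and all terms involving $1$ are to be omitted from what follows.

\begin{transfer}\label{htt}
Let $E$ be an $\infty$-algebra, $i:E'\to E$ and $p:E\to E'$ cochain maps, and $h$
a homotopy such that
\[
pi=1,\qquad 1-ip=dh+hd,\qquad hi=0,\qquad ph=0,\qquad h^2=0.
\]
Then $E'$ carries an $\infty$-structure, and $i$ extends to an $\infty$-morphism
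\cite{markl,cg,lv}. The operations of $E'$ are sums over trees, with $i$ at the
leaves, operations $m_n$ ($n\ge2$) of $E$ at the vertices, $h$ on the inner edges
and $p$ at the root. In the unital case, if $1\in i(E')$, then both the structure
and the morphism are strictly unital, by the last three identities.
\end{transfer}

\begin{cobar}\label{omega}
Let $C$ be a $DG$-algebra, with split unit in the unital case. There is a
$DG$-algebra $\Omega C$ whose homomorphisms to any $DG$-algebra $S$ are the
$\infty$-morphisms $C\to S$ (see \cite{lh,lv}). In the nonunital case it is the
cobar construction of $B(C)$. In the unital case one adjoins a unit, identifies it
with the generator $[1]$, and sets the other generators with an entry $1$ equal to
zero. As a graded algebra, $\Omega C$ is free on $s^{-1}B(\bar C)$. The canonical
map $q:\Omega C\to C$ is a quasi-isomorphism. Indeed, if we filter $\Omega C$ by
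the total number of entries, then the first step is $C$, and the higher quotients
are acyclic because the three operads are Koszul. (In the associative case they
are contractible over any ring.) Hence an $\infty$-morphism $C\to S$ whose first
component is a quasi-isomorphism gives quasi-isomorphisms
$C\leftarrow\Omega C\to S$.
\end{cobar}

\section{The algebra $G$}\label{secg}
Let $\bar A$ be a complex concentrated in $[a,b]$. We construct a nonunital
$DG$-algebra $G=G(\bar A)=\bigoplus_{w\ge1}G_w$ of the given type. The index $w$
is called the \emph{weight}; it is additive under products, and is preserved by
the differential. The coderivation of $B(G)$ will be written $\delta+\partial$,
where $\delta$ comes from the differential and
\[
\partial:B_n(G)^j_w\to B_{n-1}(G)^j_w
\]
from the product. We write $H_n(G)^j$ for the homology of $\partial$. It depends
only on the graded algebra $G$, and is its bar, Harrison or Chevalley-Eilenberg
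homology with trivial coefficients.

Put $G_1=\bar A$. Let $w\ge2$, and suppose that the complexes $G_v$ and the
products with values in them have been defined for $v<w$. Let $X_w$ be the complex
spanned by the formal products of two elements whose weights add up to $w$, modulo
the identities of the given type. Thus
\begin{equation}\label{xw}
X_w^j\cong\coker\big(\partial:B_3(G)^j_w\to B_2(G)^j_w\big),
\end{equation}
and the right hand side involves only weights $<w$. To extend the algebra structure
to weight $w$ is to give a complex $G_w$ and a cochain map $\rho:X_w\to G_w$. Let
\[
Y_w=\bigoplus_{j\in(a,b]}X_w^j.
\]
Write $\pi:X_w\to Y_w$ for the projection, and give $Y_w$ the differential
$\pi d$. We take for $G_w$ the cone of the identity of $Y_w$:
\begin{equation}
G_w=Y_w\oplus\sigma Y_w,\qquad|\sigma|=-1,\qquad d(\sigma y)=y-\sigma(\pi dy).
\end{equation}
Extend $\sigma$ to an operator on $G_w$ by $\sigma^2=0$. Then
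$d\sigma+\sigma d=1$. Finally put $\rho=d\sigma\pi+\sigma\pi d$. This is a cochain
map, and for $x\in X^j_w$ we have
\begin{equation}\label{rho}
\rho(x)=\begin{cases}x&\text{if }j\in(a,b],\\
\sigma(\pi dx)&\text{if }j=a,\\
0&\text{otherwise.}\end{cases}
\end{equation}
This completes the construction. The algebra $G$ is concentrated in $[a,b]$, and
$G_{\ge2}=\bigoplus_{w\ge2}G_w$ is contracted by $\sigma$. By \eqref{xw} and
\eqref{rho},
\begin{equation}\label{h2}
H_2(G)^j=0\qquad(j\in(a,b]).
\end{equation}

\begin{defi}\label{exact}
We call $G$ \emph{exact} if the following holds whenever $n\ge2$, $w\ge1$ and
$a<j\le b+n-2$. For every $k$-module $M$, each linear map
$\phi:B_n(G)^j_w\to M$ with $\phi\partial=0$ is of the form $\psi\partial$ for
some linear map $\psi:B_{n-1}(G)^j_w\to M$. Over a field, this is condition
\eqref{introvan}.
\end{defi}

\section{Exactness for associative algebras}\label{secass}
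Let $E$ be a finite ordered set, and $(J_\alpha)_{\alpha\in I}$ a finite family of
subsets of $E$. Consider the augmented chain complex of the simplex with vertex set
$E$, in which a subset $S\subset E$ is placed in position $|S|$. Let $\cK(E,I)$ be
its quotient by the span of those $S$ which are disjoint from some $J_\alpha$.
The next lemma is a form of the Taylor resolution of a monomial ideal.

\begin{lemm}\label{cover}
If $H^r\Hom(\cK(E,I),M)\ne0$ for some abelian group $M$, then there is a subset
$I'\subset I$ with $r$ elements such that $E=\bigcup_{\alpha\in I'}J_\alpha$.
\end{lemm}
\begin{proof}
If $I=\emptyset$, the complex is contractible unless $E=\emptyset$, and in that
case it is concentrated in position $0$. Otherwise choose $\alpha\in I$. There is
an exact sequence of complexes of free abelian groups
\[
0\to\cK(E\setminus J_\alpha,I\setminus\{\alpha\})\to\cK(E,I\setminus\{\alpha\})
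\to\cK(E,I)\to0,
\]
where the first term is formed with the sets $J_\beta\setminus J_\alpha$. Hence
either the middle term has cohomology in position $r$, or the first has cohomology
in position $r-1$. Now use induction on $|I|$.
\end{proof}

\begin{nota}
A \emph{word} is a nonempty finite sequence $u=(i_1,\dots,i_l)$ of elements of
$[a,b]$. Its \emph{length} is $l$ and its \emph{degree} is $|u|=i_1+\dots+i_l$.
A \emph{subword} is a block of consecutive letters, considered together with its
position. A subword is \emph{forbidden} if it has length $\ge2$ and its degree is
not in $(a,b]$. A word is \emph{reduced} if it has no forbidden subword. Let $E$
be the set of the $l-1$ gaps between consecutive letters of $u$. For each minimal
forbidden subword $v$, let $J_v\subset E$ consist of the gaps inside $v$. We write
$\cK(u)$ for the resulting complex. Its basis consists of the sets of gaps which
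cut $u$ into reduced pieces.
\end{nota}

\begin{lemm}\label{chains}
Let $u$ be a word which is not reduced, and $n\ge2$. If
$a<|u|\le b+n-2$, then $H^{n-1}\Hom(\cK(u),M)=0$ for all $M$.
\end{lemm}
\begin{proof}
Let $v$ be a minimal forbidden subword. Every proper subword of $v$ has degree in
$[a,b]$. So if $|v|>b$, then all proper initial and final segments of $v$ have
degree $\ge1$. If $|v|\le a$, they all have degree $\le0$. We call $v$ \emph{high}
in the first case and \emph{low} in the second.

Suppose the cohomology is not zero. By Lemma \ref{cover} there are distinct minimal
forbidden subwords $v_1,\dots,v_{n-1}$ which together contain every gap of $u$.
None of them contains another, so we can number them in such a way that both their
first and their last positions increase. Since all gaps are covered, $v_i$ and
$v_{i+1}$ have a letter in common. Their intersection is a proper final segment of
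$v_i$ and a proper initial segment of $v_{i+1}$. Hence the $v_i$ are all high or
all low. Moreover $u$ consists of $v_1$, followed by a nonempty proper final
segment of each of the others. Thus $|u|\ge b+n-1$ in the first case and
$|u|\le a$ in the second, contrary to the hypothesis.
\end{proof}

Put $V=G_1\oplus\bigoplus_{w\ge2}\sigma Y_w\subset G$. Note that $V^a=G^a$ if $a$
is finite. For a word $u=(i_1,\dots,i_l)$, write
$V^u=V^{i_1}\otimes\dots\otimes V^{i_l}$.

\begin{propo}\label{assexact}
For the associative type, and over any ring $k$, the algebra $G$ is exact, and
multiplication is an isomorphism
\begin{equation}\label{normal}
\bigoplus_{u\text{ reduced}}V^u\to G.
\end{equation}
\end{propo}
\begin{proof}
We use induction on the weight $w$. The case $w=1$ is clear. Let $w\ge2$, and
suppose \eqref{normal} is bijective in weights $<w$. The product over a forbidden
subword is zero or lies in $G^a=V^a$. So, by induction on the length, in weights
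$<w$ the image of $V^u$ for a nonreduced word $u$ is contained in the sum of the
$V^{u'}$ with $u'$ reduced and shorter than $u$.

Fix $j$, and let $\mathcal B$ be the complex formed by the $B_n(G)^j_w$ with
$n\ge2$, with differential $\partial$. Its term $B_n(G)^j_w$ is a direct sum of
copies of the modules $V^u_w$. There is one copy for each pair $(u,S)$, where
$|u|=j$ and $S$ is a set of $n-1$ gaps cutting $u$ into reduced pieces. By the
previous paragraph, the length of $u$ defines a filtration of $\mathcal B$ by
subcomplexes. This filtration is finite, and it splits as a filtration of graded
modules. Up to the signs of the basis elements, the associated graded complex is
\[
\bigoplus_{|u|=j}\cK(u)_{\ge1}\otimes_\Z V^u_w.
\]
Here $\cK(u)_{\ge1}$ is obtained by omitting $S=\emptyset$, and position $n-1$ of
$\cK(u)$ contributes to $B_n$.

If $u$ is not reduced, then $\cK(u)_{\ge1}=\cK(u)$. If $u$ is reduced and has
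length $\ge2$, then $\cK(u)$ is the full complex of a simplex. In that case
$\cK(u)_{\ge1}$ becomes contractible when we divide out the basis element
$S=\{\text{first gap}\}$. Let $Z\subset B_2(G)^j_w$ be the sum of the summands
$(u,\{\text{first gap}\})$ with $u$ reduced. Applying Lemma \ref{chains} to the
groups $\Hom_k(V^u_w,M)$, we get
\begin{equation}\label{bmodz}
H^n\Hom_k(\mathcal B/Z,M)=0\qquad(n\ge2,\quad a<j\le b+n-2)
\end{equation}
for every $k$-module $M$. This gives the condition of Definition \ref{exact} for
$n\ge3$. For $n=2$ that condition holds because, by \eqref{rho}, $X^j_w\to G^j_w$
is split injective when $j\in(a,b]$.

Finally let $j\in(a,b]$. Then \eqref{bmodz} applies to both $n=2$ and $n=3$. Hence
the restriction map
\[
\Hom_k(X_w^j,M)=H^2\Hom_k(\mathcal B,M)\to\Hom_k(Z,M)
\]
is bijective for all $M$, and so $Z\cong X^j_w=Y_w^j$. Reduced words of length
$\ge2$ have degree in $(a,b]$, and $G_w=V_w\oplus Y_w$. Therefore \eqref{normal}
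is bijective in weight $w$.
\end{proof}

\section{Exactness for commutative and Lie algebras}\label{seccom}
In this section $k$ is a field of characteristic zero, and the differential of $G$
plays no role. A minimal presentation of a weight graded algebra has $H_1$ as its
space of generators and $H_2$ as its space of relations. So, by \eqref{h2}, $G$ is
generated by a space $V$ concentrated in $[a,b]$, with defining relations whose
degrees are not in $(a,b]$. Recall also that a free algebra has $H_n=0$ for
$n\ge2$.

\begin{lemm}\label{compare}
Let $f:\tilde G\to G'$ be a homomorphism of nonunital graded algebras.

\noindent{i)} If both are concentrated in degrees $\le0$ and $f$ is bijective in
degrees $>a$, then $B_m(\tilde G)^j\cong B_m(G')^j$ for all $m$ and all $j>a$.

\noindent{ii)} If both are concentrated in degrees $\ge1$ and $f$ is bijective in
degrees $\le b$, then $B_m(\tilde G)^j\cong B_m(G')^j$ whenever $j\le b+n-2$ and
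$m\ge n-1$.
\end{lemm}
\begin{proof}
In i), each entry of a tensor has degree $\ge j>a$. In ii), each entry has degree
$\le j-(m-1)\le b$.
\end{proof}

\begin{propo}\label{comexact}
For the commutative type, $G$ is exact.
\end{propo}
\begin{proof}
Write $k\oplus G=(S'\otimes S'')/I$, where $S'=\Sym(V^{\le0})$ and
$S''=\Sym(V^{>0})$. The ideal $I$ contains $(S')^{<a}$ and $(S'')^{>b}$. A monomial
of degree $>b$ has a factor in $(S'')^{>b}$. A monomial of degree $\le a$ either
lies in $S'$ or has a factor in $(S')^{<a}$. Hence $I$ is generated by
$(I\cap S')^{\le a}$ and $(S'')^{>b}$. It follows that
\[
k\oplus G=(k\oplus G')\otimes(k\oplus G''),
\]
where $S'\to k\oplus G'$ is bijective in degrees $>a$, and $S''\to k\oplus G''$ is
bijective in degrees $\le b$. The tensor product of two minimal models is a minimal
model, so $H_n(G)=H_n(G')\oplus H_n(G'')$. For $n\ge2$, Lemma \ref{compare} shows
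that the first summand vanishes for $j>a$, and the second for $j\le b+n-2$.
\end{proof}

\begin{propo}\label{lieexact}
For the Lie type, $G$ is exact if \eqref{liecond} holds.
\end{propo}
\begin{proof}
If $b=0$, apply Lemma \ref{compare} i) to $\Lie(V)\to G$.

Next let $a=0$, and put $N=G^{>0}$, so that $G=G^0\ltimes N$. The relations of
degree $0$ involve only $V^0$. So the map from the free product
$G^0*\Lie(V^{>0})$ to $G$ is bijective in degrees $\le b$. By Lazard elimination,
this free product is $G^0\ltimes\tilde N$, where $\tilde N$ is the free Lie algebra
on the free $U(G^0)$-module $P=U(G^0)\otimes V^{>0}$. Each nonzero homogeneous
component of $\tilde N$, $N$, $B_m(\tilde N)$ or $B_m(N)$ is a direct summand of a
sum of positive tensor powers of $P$, and is thus projective over $U(G^0)$. So for
$j>0$ the Hochschild-Serre spectral sequence shows that $H_*(G)^j$ is the homology
of the coinvariant complex $k\otimes_{U(G^0)}B(N)^j$. The bounded complex of
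projectives $B(\tilde N)^j$ has as its only homology the projective module $P^j$,
in position $1$. Hence its coinvariants are exact in positions $\ge2$. By Lemma
\ref{compare} ii), $H_n(G)^j=0$ for $n\ge2$ and $0<j\le b+n-2$.

For the two remaining cases we forget the weights, and use cohomology with
coefficients. If $M$ is a graded $G$-module, put $H^n(G,M)=\Ext^n_{U(G)}(k,M)$,
computed in the category of graded modules and maps of degree $0$. For the trivial
module $k$ placed in degree $j$, this is the dual of $H_n(G)^j$. We have
\begin{equation}\label{ext2}
H^2(G,M)=0\quad\text{if $M$ is concentrated in $(a,b]$.}
\end{equation}
Indeed, lift $V$ to an abelian extension of $G$ by $M$. The defining relations of
$G$ take values in components of $M$ which are zero, so the extension splits.
For a graded subalgebra $\fs\subset G$ and a graded $\fs$-module $M$, let
$\Coind M$ be the graded module $\Hom_{U(\fs)}(U(G),M)$. By the
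Poincar\'e-Birkhoff-Witt theorem and Shapiro's lemma,
\begin{equation}\label{shapiro}
H^n(G,\Coind M)=H^n(\fs,M).
\end{equation}
If $M$ is a $G$-module, it embeds in $\Coind M$; write $M'$ for the quotient.
If $H^n(\fs,M)=0$, then
\begin{equation}\label{shift}
H^{n-1}(G,M')\to H^n(G,M)\quad\text{is onto.}
\end{equation}

Suppose $b=\infty$, and take $\fs=G^{>0}$. Then
$\Coind M\cong\Hom_k(U(G^{\le0}),M)$ is concentrated in degrees $>a$ whenever $M$
is. Apply \eqref{ext2} and \eqref{shapiro} to trivial modules placed in positive
degrees. We obtain $\Tor_2^{U(\fs)}(k,k)=0$. As $U(\fs)$ is connected and
positively graded, $k$ has projective dimension $\le1$ over it. Thus \eqref{shift}
holds for all $n\ge2$. Starting from \eqref{ext2}, induction on $n$ gives
$H^n(G,M)=0$ for all $n\ge2$ and all $M$ concentrated in degrees $>a$.

Suppose $a=-\infty$, and take $\fs=G^{\le0}$. Then
$\Coind M\cong\Hom_k(U(G^{>0}),M)$. If $M$ is concentrated in degrees $\le c$,
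then so is $\Coind M$, and its component of degree $c$ is $M^c$. For any graded
$\fs$-module $M$, the cochains on $\fs$ take their values in the submodule
$M^{\le0}$. Since $b\ge0$, we obtain
\[
H^2(\fs,M)=H^2(\fs,M^{\le0})=H^2(G,\Coind M^{\le0})=0.
\]
So again $k$ has projective dimension $\le1$ over $U(\fs)$, and \eqref{shift} holds
for $n\ge2$. If a $G$-module $M$ is concentrated in degrees $\le b+n-2$, then $M'$
is concentrated in degrees $\le b+n-3$. By induction on $n$, $H^n(G,M)=0$ for all
such $M$ and all $n\ge2$.
\end{proof}

\section{Strictification within an interval}\label{secmain}
\begin{them}\label{strict}
Let $A$ be an $\infty$-algebra concentrated in $[a,b]$. In the unital case, assume
that the unit is split. For the Lie type, assume \eqref{liecond}. Put
$G=G(\bar A)$, and consider the graded module
\[
C=A\oplus G_{\ge2}=k1\oplus G,
\]
which is concentrated in $[a,b]$. There is a $DG$-algebra structure on $C$ with the
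following properties.

\noindent{i)} As a complex, $C$ is the direct sum of $A$ and the contractible
complex $G_{\ge2}$. The projection $C\to A$ is the first component of an
$\infty$-morphism.

\noindent{ii)} The submodules $C_{\le w}=k1\oplus G_1\oplus\dots\oplus G_w$ form a
filtration of $DG$-algebras, whose associated graded $DG$-algebra is $k1\oplus G$.
\end{them}
\begin{proof}
Call an $\infty$-structure on $C$ \emph{filtered} if
$m_n(B_n(G)_w)\subset sC_{\le w}$ for all $n$ and $w$. The components
$B_n(G)_w\to sG_w$ of a filtered structure form a weight preserving
$\infty$-structure on $G$, which we call its \emph{leading part}. In the unital
case, all structures on $C$ are strictly unital, and the higher components of an
isotopy need only be defined on $B(G)$.

\smallskip
\noindent\emph{Step 1. There is a filtered structure on the complex $C$, whose
leading part has $m_n=0$ for $n\ge2$, and for which the projection $C\to A$
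commutes with all the operations.}

In the nonunital case, take the product of $A$ and the complex $G_{\ge2}$ with zero
multiplication. In the unital case, let $\Lambda=k\oplus k\eta$ be the
$DG$-algebra with $|\eta|=-1$, $\eta^2=0$ and $d\eta=1$. Then $G_{\ge2}$ is a
symmetric $DG$-bimodule over $\Lambda$, with $\eta$ acting as $\sigma$. Form the
square zero extension $\Lambda\ltimes G_{\ge2}$, and the product of unital
$\infty$-algebras
\[
E=A\times(\Lambda\ltimes G_{\ge2}).
\]
The formula $\varphi(x)=\epsilon(x)+\eta\epsilon(dx)$ defines a cochain map
$A\to\Lambda$ with $\varphi(1)=1$. Define $i:C\to E$ by
$i(x,y)=(x,\varphi(x),y)$. Then $E=i(C)\oplus\Lambda$ as a complex, and
$1\in i(C)$. Apply \ref{htt}, with the homotopy $h$ which is zero on $i(C)$ and is
multiplication by $\eta$ on $\Lambda$. The projection $E\to A$ commutes with all
operations and kills the image of $h$. So the projection $C\to A$ commutes with
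the transferred operations. Now apply $m_n$, with $n\ge2$, to a tensor of weight
$w$ in $B_n(G)$. The component of the result in $A$ has weight $\le1<w$. The
component in $G_{\ge2}$ is zero unless exactly one entry lies in $G_{\ge2}$, and
then it has the weight of that entry, which is $<w$.

\smallskip
\noindent\emph{Step 2. After an isotopy, the leading part is the $DG$-algebra
structure of $G$.}

Consider any weight preserving $\infty$-structure on the complex $G$. Let $n\ge2$,
and suppose that $m_i=0$ for $2\le i<n$. Then $m_n$ is a cochain map with values in
the contractible complex $sG_{\ge2}$. It is therefore the boundary of a weight
preserving map $f_n$. The isotopy whose only higher component is $\pm f_n$ removes
$m_n$ and leaves the $m_i$ with $i<n$ unchanged. Composing these isotopies for
$n=2,3,\dots$, we reach the structure with $m_n=0$ for all $n\ge2$. Apply this to
the $DG$-algebra $G$. The inverse of the resulting isotopy, applied to the
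structure of Step 1, has the required effect.

\smallskip
\noindent\emph{Step 3. After a further isotopy, which does not change the leading
part, $m_n=0$ for all $n\ge3$.}

Fix $w$ and $n\ge3$. Suppose that $m_i$ vanishes on $B_i(G)_v$ if $i\ge3$ and
$v<w$, and also if $i>n$ and $v=w$. Let $x\in B_{n+1}(G)_w$, and consider the
component of $D^2x=0$ in $sC$. It is a sum of terms in which an operation
$m_{n+2-i}$ is applied after an operation $m_i$. The terms with $i=1$ and $i=n+1$
vanish because $m_{n+1}$ is zero in weights $\le w$. Those with $3\le i\le n$
vanish because $m_i$ is applied to a proper subset of the entries, which has weight
$<w$. For $i=2$, the result of the first operation is $\partial x$ plus tensors
which have lower weight or have an entry $1$, and $m_n$ kills the latter. Hence
\[
m_n\partial=0\quad\text{on }B_{n+1}(G)_w.
\]
By \eqref{degm}, $m_n$ is zero on $B_n(G)^j_w$ unless $a+n-2\le j\le b+n-2$. Since
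$n\ge3$, these values of $j$ are all in the range of Definition \ref{exact}.
Moreover $m_n$ maps $B_n(G)_w$ into $sC_{\le w-1}$, because its leading part is
zero. By Propositions \ref{assexact}, \ref{comexact} and \ref{lieexact}, there is a
map of degree zero
\[
g:B_{n-1}(G)_w\to sC_{\le w-1}\qquad\text{with}\qquad
g\partial=-m_n\text{ on }B_n(G)_w.
\]
Extend $g$ by zero, and let $F$ be the isotopy whose only higher component is
$f_{n-1}=g$. Since $g$ lowers weights, $D'=FDF^{-1}$ is filtered and has the same
leading part as $D$. For $x\in B_i(G)_v$ with $v\le w$ we have $Fx=x+g(x)$. So the
identity $D'F=FD$ gives
\[
m_i'(x)=m_i(x)+g(\delta x+\partial x)-m_1g(x).
\]
Thus nothing changes if $v<w$, or if $v=w$ and $i>n$, while $m'_n$ vanishes on
$B_n(G)_w$.

We have $B_n(G)_w=0$ for $n>w$. So we may perform this modification for
$n=w,w-1,\dots,3$, and then pass to weight $w+1$. An isotopy used in weight $w$ is
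the identity on tensors of smaller weight. Hence the infinite composite is well
defined, and it is an isotopy to a structure with $m_n=0$ for $n\ge3$.

\smallskip
The final structure satisfies ii). For i), compose the inverses of the isotopies of
Steps 2 and 3 with the projection of Step 1.
\end{proof}

\begin{them}\label{main}
Let $k$ be a field, $-\infty\le a\le0\le b\le\infty$, and $A$ a $DG$-algebra over
$k$ such that $H^i(A)=0$ for $i\notin[a,b]$. Then $A$ is quasi-isomorphic to a
$DG$-algebra of the same type which is concentrated in $[a,b]$, in each of the
following cases.

\noindent{i)} $A$ is associative, with or without unit.

\noindent{ii)} $A$ is commutative, with or without unit, and $k$ has characteristic
zero.

\noindent{iii)} $A$ is a Lie algebra, $k$ has characteristic zero, and
\eqref{liecond} holds.
\end{them}
\begin{proof}
We may assume $H(A)\ne0$. Use \ref{htt} to transfer the structure of $A$ to $H(A)$,
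choosing $i(1)=1$ in the unital case. The unit of $H(A)$ is then split. Theorem
\ref{strict} gives a $DG$-algebra $C$ concentrated in $[a,b]$, and
$\infty$-morphisms $C\to H(A)\to A$ whose first components are quasi-isomorphisms.
By \ref{omega}, $C$ and $A$ are quasi-isomorphic.
\end{proof}

\begin{rema}\label{cats}
In the associative case we have never permuted tensor factors. So the proofs apply
as they stand to $DG$-categories with a fixed set $O$ of objects. One replaces
modules by families of modules indexed by $O\times O$, and tensors by composable
tensors. The unit is split if each identity morphism is. Over a field, this fails
for the cohomology category only at objects with acyclic endomorphism complex.
These can be removed first, and put back as zero objects at the end. Thus a small
$DG$-category over a field whose morphism complexes all have cohomology in $[a,b]$
is quasi-equivalent to one whose morphism complexes are concentrated in $[a,b]$.
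\end{rema}

\begin{coro}\label{gldim}
Let $k$ be a commutative ring of global dimension $\le d$, where $d\ge1$. A unital
associative $DG$-algebra over $k$ with cohomology in $[a,b]$ is quasi-isomorphic to
one which is concentrated in $[a-d,b]$ and has projective components.
\end{coro}
\begin{proof}
Replace the algebra by a resolution $R$ which is free as a graded algebra. Its
components are free modules, and its unit is split. If $a$ is finite, then
$\coker(R^{a-d-1}\to R^{a-d})$ is a $d$-th syzygy, and is therefore projective.
If $b$ is finite, the same is true of the modules of cocycles in degrees $>b$.
Hence the complex $R$ is the direct sum of a contractible complex and a complex of
projectives $R'$ concentrated in $[a-d,b]$. As $a-d<0$, the summand $R'$ contains
all cocycles of degree $0$, and in particular $1$. Transfer the structure to $R'$,
and apply Theorem \ref{strict} with the interval $[a-d,b]$. By \eqref{normal} and
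induction on the weight, the components of $G(\bar R')$ are projective.
\end{proof}

\begin{rema}\label{overz}
Over $\Z$ one cannot keep the interval. Let $p$ be a prime, and consider
$A=\REnd_\Z(\Fp)$, one of the $DG$-rings studied in \cite{dgi}. Its cohomology is
$\Fp$ in degrees $0$ and $1$, and zero otherwise. Suppose $A$ is quasi-isomorphic
to a $DG$-ring $C$ with $C^{<0}=0$. Then $H^0(C)\subset C^0$, so $p\cdot1=0$ in
$C$. Hence $p$ kills every morphism of the derived category of $C$. But the
category of perfect $C$-modules is equivalent to the thick subcategory of $D(\Z)$
generated by $\Fp$ (see \cite{keller}). This subcategory contains $\Z/p^2$, whose
identity is not killed by $p$.
\end{rema}

\section{Lie algebras and free Jordan algebras}\label{secjordan}
Let $k$ be a field of characteristic zero. Let $T$ be the quotient of the free Lie
algebra on $\sltwo\otimes k^2$ by the ideal generated by all its
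$\sltwo$-isotypic components other than the trivial and the adjoint ones. This is
the Tits-Allison-Gao algebra of the free Jordan algebra on two generators (see
\cite{km} and \cite[Section 2]{dh}). Kashuba and Mathieu conjectured that $H_n(T)$
has no trivial or adjoint component for $n\ge2$, and showed that this would
determine the dimensions of the homogeneous components of the free Jordan algebra.
Dotsenko and Hentzel found, by a computer calculation, that the predicted dimension
is wrong in degree $19$. We use their result in the following form \cite{dh}:
\begin{equation}\label{dh}
\text{for some }n\ge2,\ H_n(T)\text{ has a trivial or an adjoint component.}
\end{equation}

The \emph{charge} of an $\sltwo$-weight vector is half its weight. Let
$f\in\sltwo$ be the standard element of charge $-1$, and put
\[
\fn=kf\ltimes T.
\]
Only the charges $-1,0,1$ occur in $\fn$. Give $f$ \emph{length} $1$, and give
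length $2i-c$ to the elements of $T$ which have charge $c$ and degree $i$ in the
generators. Length is a grading of $\fn$ by positive integers, with finite
dimensional components.

\begin{lemm}\label{charges}
The charges occurring in $H_2(\fn)$ have absolute value $\ge2$. For some $n\ge3$,
$H_n(\fn)$ has a nonzero element of charge $0$ or $1$.
\end{lemm}
\begin{proof}
The Hochschild-Serre spectral sequence gives exact sequences
\[
0\to H_n(T)/fH_n(T)\to H_n(\fn)\to f\wedge H_{n-1}(T)^f\to0.
\]
An irreducible component of $H_n(T)$ of highest charge $c$ thus contributes a class
of charge $c$ to $H_n(\fn)$, and one of charge $-c-1$ to $H_{n+1}(\fn)$. Now
$H_1(T)$ is a sum of adjoint modules. By Hopf's formula and the definition of $T$,
all components of $H_2(T)$ have $c\ge2$. This proves the first assertion, and the
second follows from \eqref{dh}.
\end{proof}

\begin{them}\label{counter}
For every sufficiently large $n$ there is a finite dimensional $DG$-Lie algebra
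over $k$ whose cohomology is concentrated in $[-n,n]$, and which is not
quasi-isomorphic to any $DG$-Lie algebra concentrated in $[-n,n]$.
\end{them}
\begin{proof}
Let $F\weq\fn$ be a minimal free resolution, graded by length, by charge and by a
homological degree $r\ge0$. The differential of $F$ has decomposable values, and
the generators of homological degree $r$ form a copy of $H_{r+1}(\fn)$. Such
generators have length $>r$. So every nonzero homogeneous element of $F$ has length
greater than its homological degree.

By Lemma \ref{charges} there are generators with $r\ge1$ and charge in
$\{-1,0,1\}$, and all of them have $r\ge2$. Let $z$ be one of minimal length
$\ell$. Let $F'\subset F$ be the $DG$-subalgebra generated by the generators of
length $<\ell$. Then $dz$ is a cycle of $F'$ of positive homological degree. It is
not a boundary in $F'$. For if $dz=dy$, with $y\in F'$ homogeneous, then $y$ is
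decomposable, and $z-y$ is a cycle of positive homological degree in $F$. So $z-y$
is a boundary in $F$, and $z$ is decomposable, which is absurd.

Let $\fg$ be the quotient of $F'$ by the components of length $>\ell$, and by those
of length $\ell$ whose charge has absolute value $\ge2$. These components form a
$DG$-ideal, and $\fg$ is finite dimensional. In lengths $<\ell$ the homology of
$\fg$ is that of $F$, namely $\fn$. So only the charges $-1,0,1$ occur in the
homology of $\fg$. The class of $dz$ is nonzero there.

Let $n\ge3\ell+2$. Choose an even integer $N$ with $N+\ell\le n\le2N-\ell$. Give
the elements of charge $c$ and homological degree $r$ the cohomological degree
$Nc-r$. As $N$ is even, this makes $F'$ and $\fg$ into cohomologically graded
$DG$-Lie algebras. The cohomology of $\fg$ is concentrated in
$[-N-\ell,N]\subset[-n,n]$. By the choice of $\ell$, the generators of $F'$ with
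$r\ge1$ have $|c|\ge2$. Their degrees are therefore $>2N-\ell$ or $<-2N$, and so
lie outside $[-n,n]$.

Suppose that $\fg$ is quasi-isomorphic to an algebra $\fh$ concentrated in
$[-n,n]$. The algebra $F'$ is cofibrant, as is seen by filtering its generators by
length. Hence the composite $F'\to\fg\cong\fh$ in the homotopy category is
represented by a homomorphism $\psi:F'\to\fh$, and $\psi(dz)$ is not a coboundary.
But $\psi$ kills all generators with $r\ge1$, for reasons of degree, and every
monomial of $dz$ contains such a generator. So $\psi(dz)=0$, a contradiction.
\end{proof}

\begin{rema}
We have not determined for exactly which intervals with $-\infty<a<0<b<\infty$ the
statement \eqref{introequi} fails for Lie algebras. Nor do we know whether a
$DG$-Lie algebra with bounded cohomology always has a model concentrated in some
larger bounded interval.
\end{rema}

\section{Homotopy categories and cosimplicial algebras}\label{secequiv}
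In this section $k$ is a field, $a$ is finite and $b=\infty$. Thus \eqref{liecond}
holds. Let $\Alg$ be the category of $DG$-algebras of one of our types, and
$\Alg^{\ge a}$ the full subcategory of those concentrated in degrees $\ge a$.
Recall from \cite{hin} that $\Alg$ is a model category, in which the weak
equivalences are the quasi-isomorphisms and the fibrations are the surjections.
Let $\Pi$ be the algebra of normalized cochains on the $1$-simplex for the
associative type, and that of polynomial forms on it for the other two. Then
$S\otimes\Pi$, with its two evaluation maps $e_0,e_1$, is a path object for $S$.
We use the word \emph{homotopy} for maps into this path object. Choose $t\in\Pi^0$
with $e_0(t)=0$ and $e_1(t)=1$. Note that $S\otimes\Pi$ is in $\Alg^{\ge a}$ if $S$
is.

\begin{lemm}\label{morph}
Let $C$ be an algebra given by Theorem \ref{strict}, and $S\in\Alg^{\ge a}$. Every
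homomorphism $f:\Omega C\to S$ is homotopic to one of the form $\tau q$, where
$\tau:C\to S$ is a homomorphism of $DG$-algebras.
\end{lemm}
\begin{proof}
The algebra $R=\Omega C$ is freely generated by the spaces
$P_{n,w}=s^{-1}B_n(G)_w$. Put $P_w=\bigoplus_nP_{n,w}$, and let $R_w$ be the
subalgebra generated by $P_1,\dots,P_w$. By Theorem \ref{strict} ii), for
$x\in P_w$ we have
\[
dx\equiv d_0x\mod R_{w-1},
\]
where $d_0:P_w\to P_w$ is the desuspension of $\delta+\partial$. In particular
$R_{w-1}\to R_w$ is a cofibration. We construct $\Phi:R_w\to S\otimes\Pi$ by
induction on $w$, so that $e_0\Phi=f$, and $g=e_1\Phi$ vanishes on $P_{n,v}$ for
$n\ge2$ and $v\le w$.

Suppose $\Phi$ is defined on $R_{w-1}$. As $e_0$ is a trivial fibration, $\Phi$
extends to $R_w$ with $e_0\Phi=f$. Let $n\ge2$, and suppose $g$ vanishes on
$P_{i,w}$ for $i>n$. Let $x\in P_{n+1,w}$. Each quadratic term of $dx$ has a factor
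in some $P_{i,v}$ with $i\ge2$ and $v<w$. The linear terms other than
$\pm\partial x$ lie in $P_{n+1,w}$, or in some $P_{i,v}$ with $i\ge n$ and $v<w$.
Hence
\[
0=dg(x)=g(dx)=\pm g(\partial x).
\]
The generators coming from $B_n(G)^j_w$ have degree $j-n+1$. So $g$ kills them
unless $j\ge a+n-1>a$. Since $G$ is exact, there is a map $h:P_{n-1,w}\to S$ of
degree $-1$ such that $g=hd_0$ on $P_{n,w}$, where $h$ is extended by zero to
$P_w$. Put $\tilde h(x)=h(x)\otimes t$, and replace the restriction of $\Phi$ to
$P_w$ by
\[
\Phi-d\tilde h-\tilde hd_0.
\]
The correction is a cochain map on $(P_w,d_0)$, so we again obtain a homomorphism of
$DG$-algebras, and $e_0\Phi$ is unchanged. The new $g$ vanishes on $P_{i,w}$ for
all $i\ge n$. Do this for $n=w,w-1,\dots,2$ to complete the inductive step.

In the end $g$ corresponds to an $\infty$-morphism $C\to S$ without higher
components, that is, to a homomorphism $\tau$.
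\end{proof}

For $R\in\Alg$, let $LR$ be the quotient of $R$ by the $DG$-ideal generated by
$R^{<a}$. The functor $L$ is left adjoint to the inclusion
$\Alg^{\ge a}\subset\Alg$. It preserves homotopies, since every homomorphism
$R\to LS\otimes\Pi$ factors through $LR$.

\begin{propo}\label{truncate}
If $R$ is cofibrant and $H^i(R)=0$ for $i<a$, then the projection $\pi:R\to LR$ is
a quasi-isomorphism.
\end{propo}
\begin{proof}
If $R$ is unital and acyclic, then $1$ is a coboundary in $R$ and in $LR$, so both
are acyclic. In all other cases, the proof of Theorem \ref{main} shows that $R$ is
quasi-isomorphic to an algebra $C$ given by Theorem \ref{strict}. Then $R$ and
$\Omega C$ are homotopy equivalent, since both are cofibrant. As $L$ preserves
homotopies, we may assume $R=\Omega C$.

Write $q=\bar q\pi$, with $\bar q:LR\to C$. Since $q$ is a quasi-isomorphism,
$H(\bar q)$ is surjective. By Lemma \ref{morph}, $\pi$ is homotopic to $\tau q$ for
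some $\tau:C\to LR$. The homotopy factors through $LR$, where it joins the identity
to $\tau\bar q$. So $H(\bar q)$ is also injective. Hence $\bar q$ and $\pi$ are
quasi-isomorphisms.
\end{proof}

\begin{them}\label{equiv}
Let $W$ denote the class of quasi-isomorphisms. The functor of $\infty$-categories
\[
\Alg^{\ge a}[W^{-1}]\to\Alg[W^{-1}]
\]
is fully faithful. Its essential image consists of the algebras $A$ with
$H^i(A)=0$ for $i<a$.
\end{them}
\begin{proof}
Let $\Alg'\subset\Alg$ be the full subcategory of these algebras. It is closed under
quasi-isomorphisms, so $\Alg'[W^{-1}]$ is a full subcategory of $\Alg[W^{-1}]$.
Let $A^c\to A$ be a functorial cofibrant replacement. By Proposition
\ref{truncate}, for $A\in\Alg'$ there are natural quasi-isomorphisms
\[
A\leftarrow A^c\to L(A^c).
\]
Hence the functor $\Alg'\to\Alg^{\ge a}$, $A\mapsto L(A^c)$, preserves
quasi-isomorphisms. If $A\in\Alg^{\ge a}$, the first arrow factors through a
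natural quasi-isomorphism $L(A^c)\to A$. So this functor and the inclusion become
inverse equivalences after localization.
\end{proof}

\begin{coro}
In characteristic zero, a cofibrant $DG$-Lie algebra $\fg$ admits a
quasi-isomorphism to a $DG$-Lie algebra concentrated in degrees $\ge-1$ if and only
if $H^i(\fg)=0$ for $i<-1$. In other words, this condition characterizes the
cofibrant algebras of quasi quantum type in the sense of {\rm\cite{ye}}.
\end{coro}
\begin{proof}
Apply Proposition \ref{truncate} with $a=-1$.
\end{proof}

Our last statement concerns unital associative algebras. Let $K$ be the Dold-Kan
functor from nonnegatively graded complexes to cosimplicial modules, and $N$ its
inverse. Castiglioni and Corti\~nas \cite{cc} give $KA$ a ring structure when $A$ is
a $DG$-ring, and prove that $K$ induces an equivalence between the homotopy
categories of nonnegatively graded $DG$-rings and of cosimplicial rings. We need
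this over $k$, and deduce it from the following results of theirs
\cite[Theorems 4.2 and 5.2, and 5.3]{cc}. There is a strong monoidal functor $Q$
from nonnegatively graded complexes to cosimplicial abelian groups, with
\[
Q^nA=\bigoplus_iA^i\otimes_\Z(\Z^n)^{\otimes i},
\]
and a natural map $QA\to KA$. This map is multiplicative when $A$ is a $DG$-ring,
and its normalization $NQA\to A$ is a homotopy equivalence with a natural section.
The formulas of \cite{cc} are $k$-linear, and remain valid when tensor products of
complexes and of cosimplicial modules are taken over $k$.

\begin{coro}\label{cosimp}
Let $k$ be a field. The $\infty$-category obtained from cosimplicial $k$-algebras by
inverting the cohomotopy isomorphisms is equivalent to that of the $DG$-algebras
$A$ over $k$ with $H^i(A)=0$ for $i<0$. Under this equivalence a nonnegatively
graded algebra $A$ corresponds to $KA$.
\end{coro}
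\begin{proof}
The functor $Q$ on complexes of $k$-modules preserves colimits, so it has a right
adjoint $Q'$. As $Q$ is strong monoidal, the adjunction lifts to algebras. Let
$k[-n]$ be $k$ placed in degree $n$, and for $n\ge1$ let $D_n$ be its cone. The map
$NQk[-n]\to NQD_n$ is injective and has contractible target. Since $k$ is a field,
a cochain map out of $NQk[-n]$ extends to $NQD_n$ if and only if it is null
homotopic. By adjunction, for every cosimplicial module $X$ we get
\[
H^n(Q'X)=[NQk[-n],NX]\cong H^n(NX),
\]
where brackets denote homotopy classes of cochain maps. For $n=0$ the same holds
because $Qk=k$. It follows that a map $QA\to X$ is a cohomotopy isomorphism if and
only if its adjoint $A\to Q'X$ is a quasi-isomorphism. Thus $Q$ and $Q'$ preserve
weak equivalences, and the unit and the counit are weak equivalences. So $Q$, and
with it $K$, induces an equivalence from $\Alg^{\ge0}[W^{-1}]$ to the localization
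of cosimplicial algebras. Now apply Theorem \ref{equiv} with $a=0$.
\end{proof}

By Remark \ref{overz} and the theorem of \cite{cc}, the corollary is false with
$\Z$ in place of $k$.

\end{document}
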